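\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}{\operatorname*{avg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lacunary maximal averages over rotated spheres]{Lacunary maximal averages over rotated spheres in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

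\begin{abstract}
We determine, up to the boundary, all $L^{p_1}\times L^{p_2}\to L^p$ bounds for the lacunary maximal function of the spherical averages of $f(x+y)g(x+\Theta y)$, in every dimension $d\ge2$ and for every conformal matrix $\Theta$. If $\Theta$ has a non-real eigenvalue and $1$ is not an eigenvalue, the bounds hold for all $p_1,p_2>1$. Otherwise they fail for every $p<1$. In particular, the lacunary maximal operator of any nondegenerate triangle in the plane is bounded in the full range $p>1/2$. These averages are modulation invariant, so they satisfy no Sobolev estimate of the usual kind. We prove a smoothing estimate in the radius instead, and show that it transfers single scale bounds to the maximal function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sigma$ be the normalized measure on the sphere $\mathbb S^{d-1}$, $d\ge2$, and let $\Theta_1,\dots,\Theta_m$ be conformal matrices, that is, positive multiples of orthogonal matrices. For $\mathrm F=(f_1,\dots,f_m)$ consider
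\begin{equation}\label{defM}
\cM(\mathrm F)(x)=\sup_{k\in\Z}\Big|\int_{\mathbb S^{d-1}}\prod_{j=1}^m f_j(x+2^k\Theta_jy)\,d\sigma(y)\Big|
\end{equation}
and the inequality
\begin{equation}\label{holder}
\|\cM(\mathrm F)\|_{p}\lesssim\prod_{j=1}^m\|f_j\|_{p_j},\qquad \frac1p=\sum_{j=1}^m\frac1{p_j}.
\end{equation}
For $p>1$ this follows from H\"older's inequality and Calder\'on's linear theorem \cite{Ca}. The problem is to decide what happens for $p<1$. We solve it for $m=2$, and find that either every pair $p_1,p_2>1$ is allowed or no $p<1$ is.

The model for such questions is the bilinear maximal function, in which $f(x+y)g(x-y)$ is averaged over intervals. Lacey \cite{La} bounded it for $p>2/3$, and Demeter, Tao and Thiele \cite{DTT} extended his method. Alves and Grafakos \cite{AG} recently reached $p>1/2$.

For singular measures, bounds below $L^1$ have come from Sobolev estimates, as in the work of Christ and Zhou \cite{CZ} and of Borges and Foster \cite{BF}. The triangle averaging operator \cite{PS,IPS} can be treated in this way in high dimensions \cite{BF}, and Iosevich, Palsson and Pham \cite{IPP} obtain for it a gain of $(d-3)/2$ derivatives. In the plane, the triangle average is the operator of Greenleaf, Iosevich, Krause and Liu \cite{GIKL}, which is the case $d=m=2$ of the average in \eqref{defM}.

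Cho, Lee and Shuin \cite{CLS} studied \eqref{defM} for rotations and general curved hypersurfaces. For the sphere they obtained bounds with $p>\frac{d+1}{2d}$, assuming that the single scale average decays when the $f_j$ have large frequencies, and they left this assumption open. In fact it never holds. If $\sum_j\Theta_j^T\xi_j=0$, multiplying each $f_j$ by $e^{i\xi_j\cdot x}$ does not change the modulus of the average. Thus \eqref{defM} combines a singular measure with the modulation invariance of Lacey's operator. We know of no earlier unconditional case of \eqref{holder} with $p<1$.

For $m=2$ we may rescale so that $\Theta_1=I$, with $\Theta=\Theta_2\Theta_1^{-1}$ in place of $\Theta_2$. For any finite measure $\mu$ and any matrix $\Theta$, put
\[
\cA_k^\mu(f,g)(x)=\int f(x+2^ky)\,g(x+2^k\Theta y)\,d\mu(y),\qquad \cM^\mu(f,g)=\sup_{k\in\Z}|\cA^\mu_k(f,g)|.
\]
We call $\Theta$ \emph{nondegenerate} if $\Theta$ and $I-\Theta$ are invertible. We call it \emph{admissible} if it is conformal, nondegenerate, and has a non-real eigenvalue. We begin with two propositions which show that single scale bounds do not decide the problem.

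\begin{proposition}\label{single}
If $\Theta$ is nondegenerate, then $\cA_0^\sigma$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ for all $1<p_1,p_2<\infty$.
\end{proposition}

\begin{proposition}\label{negative}
If $\Theta$ is conformal and not admissible, then $\cM^\sigma$ does not map $L^{p_1}\times L^{p_2}$ to $L^p$ for any $p<1$.
\end{proposition}

Both propositions apply to $\Theta=-I$. What separates the admissible matrices from this example is the following smoothing estimate, which is compatible with modulations.

\begin{theorem}\label{smoothing}
Let $\Theta$ be conformal with a non-real eigenvalue, and let $\sigma_t$ be the normalized measure on the sphere of radius $t$. There is $c>0$ such that for $\frac12\le t,t'\le2$,
\[
\|\cA_0^{\sigma_t}(f,g)-\cA_0^{\sigma_{t'}}(f,g)\|_{L^1(B(0,1))}\lesssim|t-t'|^c\|f\|_\infty\|g\|_\infty.
\]
\end{theorem}

The next theorem passes from one scale to all scales. In contrast with \cite{CLS}, the Littlewood--Paley function $\psi_n$ in its hypothesis acts on the measure.

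\begin{theorem}\label{transfer}
Let $\Theta$ be nondegenerate, and let $\mu$ be a probability measure on the closed unit ball such that for some $c>0$,
\begin{equation}\label{S}
\|\cA_0^{\mu*\psi_n}(f,g)\|_{L^1(B(0,1))}\lesssim2^{-cn}\|f\|_\infty\|g\|_\infty,\qquad n\ge1.
\end{equation}
Suppose that $\cA^\mu_0$ maps $L^{q_1}\times L^{q_2}$ to $L^q$, where $1\le q_1,q_2<\infty$. Then $\cM^\mu$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ whenever $(1/p_1,1/p_2)$ is interior to the convex hull of $(0,0)$, $(1,0)$, $(0,1)$ and $(1/q_1,1/q_2)$.
\end{theorem}

Together these give our main result.

\begin{theorem}\label{main}
Let $d\ge2$ and $m=2$.
\begin{enumerate}
\item If $\Theta_2\Theta_1^{-1}$ is admissible, then \eqref{holder} holds for all $1<p_1,p_2\le\infty$.
\item Otherwise \eqref{holder} holds for $p>1$ and fails for every $p<1$.
\end{enumerate}
\end{theorem}

In $\R^2=\CC$ the admissible matrices are the multiplications by $a\in\CC\setminus\R$. So the lacunary maximal operator of a planar triangle is bounded in the full range exactly when its vertices are not collinear.

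\begin{corollary}\label{mlinear}
Let $m\ge2$, and let $\Theta_j\Theta_i^{-1}$ be admissible for all $i\ne j$. Then \eqref{holder} holds whenever $1<p_1,\dots,p_m\le\infty$ and $p>1/2$.
\end{corollary}

\begin{remark}
We do not treat the boundary cases, which are $p_j=1$ in (1) and $p=1$ in (2), and we do not claim that Corollary~\ref{mlinear} is sharp for $m\ge3$. Theorem~\ref{transfer} covers general hypersurfaces, but we verify \eqref{S} only for spheres.
\end{remark}

\begin{remark}
Several ideas are borrowed. The quadratic example in Proposition~\ref{negative} adapts one of Bourgain \cite{Bo}. The reduction of smoothing to a sublevel set estimate follows Christ \cite{Ch} and Christ, Durcik and Roos \cite{CDR}, and dual functions are used as in \cite{PP}. Lemma~\ref{select} is the selection argument of \cite{AG}, adapted to $\R^d$. The heat flow in Lemma~\ref{square} is modelled on \cite{BCT} and on the Gaussian telescoping of \cite{DKST}; a non-quadratic energy also appears in recent work of OpenAI on the triangular Hilbert transform. Lemma~\ref{positive} uses density increments on rectangles in the spirit of \cite{KM,KLM}. Arguments from \cite{KM} were applied to maximal functions in \cite{AG}.
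\end{remark}

\section*{Notations and definitions}

$\bullet$ We always have $1/p=\sum1/p_j$ and $1/q=1/q_1+1/q_2$. The side length of a cube $Q$ is $\ell(Q)$. The density of $E$ in $B$ is $|E\cap B|/|B|$, and $M_{HL}$ is the Hardy--Littlewood maximal operator.

$\bullet$ We use $\widehat f(\xi)=\int f e^{-i\xi\cdot x}dx$. Fix a radial Schwartz function $\phi$ with $\widehat\phi=1$ on $B(0,1)$ and $\widehat\phi=0$ outside $B(0,2)$. Put $\phi_n=2^{nd}\phi(2^n\cdot)$ and $\psi_n=\phi_n-\phi_{n-1}$.

$\bullet$ We use three known results. If $\mu$ is a compactly supported probability measure with $|\widehat\mu(\xi)|\lesssim|\xi|^{-c}$, its linear lacunary maximal operator is bounded on $L^p$ for $p>1$ \cite{DR}. Convolution with $\sigma$ maps $L^{(d+1)/d}$ to $L^{d+1}$ \cite{Li}. A bi-sublinear operator of restricted weak type at three non-collinear points $(1/p_1,1/p_2)$ is bounded in the interior of their triangle \cite{GLLZ}.

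\section{Proofs of Propositions~\ref{single} and \ref{negative}}

\subsection{Proof of Proposition~\ref{single}}

Write $\cA=\cA_0^\sigma$. Let $E,F$ lie in a ball of radius $O(1)$, and put $\delta=|E||F|$. We claim that for every $\varepsilon>0$,
\begin{equation}\label{half}
\int\cA(\one_E,\one_F)^{1/2}\lesssim_\varepsilon\delta^{1/2-\varepsilon}.
\end{equation}
We have $\int\cA(f,g)=\iint f(u)g(u+(\Theta-I)y)\,d\sigma(y)\,du$, so $\int\cA(\one_E,\one_F)\lesssim\delta^{d/(d+1)}$. With \eqref{half} and H\"older's inequality this gives $\int\cA(\one_E,\one_F)^p\lesssim(|E||F|)^{1/2}$ for $1/2<p<1$. Summing over unit cubes by the Cauchy--Schwarz inequality removes the restriction on $E$ and $F$. The proposition then follows by interpolation with the trivial bounds for $p\ge1$.

To prove \eqref{half}, assume $0<\delta\le1/2$. Choose a dyadic number $\rho\le1/2$ with $\rho\sim\delta^\varepsilon$, and put $r_i=\rho^i$ for $0\le i\le J$, where $J=O(1/\varepsilon)$ and $r_J\le\delta^2$. For $u\in E$, record within a factor $2$ the density of $E$ in the dyadic $r_i$-cube containing $u$, for each $i$. The points at which some density is below $\delta$ have measure $O(\delta)$, and so contribute $O(\delta^{1/2})$ to \eqref{half}. The remaining points fall into $O((\log1/\delta)^{J+1})$ classes. Do the same for $F$. It suffices to treat one pair of classes $E',F'$, with densities $a_i,b_i\gtrsim\delta$. Let
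\[
D=\max_i\,(r_i^{d-1}a_ib_i\delta)^{1/2},
\]
and let $j$ attain the maximum.

For $f,g\ge0$ we have
\[
\int\cA(f,g)\lesssim\int|\widehat f||\widehat g|\,(1+|\xi|)^{-(d-1)/2}\,d\xi.
\]
If the averages of $f$ on $r$-cubes are $O(a)$, then $\int_{|\xi|\le1/r}|\widehat f|^2\lesssim a\|f\|_1$. Splitting the frequencies at the radii $1/r_i$, we obtain
\[
\int\cA(\one_{E'},\one_{F'})\lesssim\rho^{-d}D+(r_J\delta)^{1/2}\lesssim\rho^{-d}D.
\]
Let $E_j$ be the union of the $r_j$-cubes meeting $E'$, and define $F_j$ similarly. The function $a_j\one_{E_j}$ has integral $O(|E|)$, averages $O(a_i)$ on $r_i$-cubes for $i\le j$, and squared $L^2$ norm $O(a_j|E|)$. The same splitting therefore gives $a_jb_j\int\cA(\one_{E_j},\one_{F_j})\lesssim\rho^{-d}D$. This bound survives separate translations of $E_j$ and $F_j$, so it holds for their $Cr_j$-neighborhoods. The average for these neighborhoods is $\gtrsim r_j^{d-1}$ wherever $\cA(\one_{E'},\one_{F'})>0$. Hence
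\[
|\{\cA(\one_{E'},\one_{F'})>0\}|\lesssim\frac{\rho^{-d}D}{r_j^{d-1}a_jb_j}=\frac{\rho^{-d}\delta}{D}.
\]
The Cauchy--Schwarz inequality gives $\int\cA(\one_{E'},\one_{F'})^{1/2}\lesssim\rho^{-d}\delta^{1/2}$. This proves \eqref{half}, after renaming $\varepsilon$.

\subsection{Proof of Proposition~\ref{negative}}

Suppose first that $\Theta^Te=e$ for a unit vector $e$. Let $f=g$ be the indicator of $\{|u|\le C,\ |e\cdot u|\le\eta\}$. Then $\cA_0^\sigma(f,g)\gtrsim\eta$ on $B(0,1/2)$. Boundedness would give $\eta\lesssim\eta^{1/p}$ for small $\eta$, so $p\ge1$.

Otherwise $\Theta$ is nondegenerate and has real eigenvalues. Being conformal, it is symmetric. Put $P_2=(\Theta^2-\Theta)^{-1}$, $P_1=-P_2\Theta$ and $h_j(u)=P_ju\cdot u$. Then
\begin{equation}\label{resonance}
h_1(x+y)+h_2(x+\Theta y)=h_1(x)+h_2(x)+|y|^2.
\end{equation}
Fix a small $\eta$. Choose $N$ and $\tau$ so that the numbers $\tau4^{-k}$, $0\le k\le N$, are $\eta$-dense modulo $1$. This persists when $\tau\to\infty$ in steps of $4^N$. Let
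\[
E_j=\{|u|\le C:\ \operatorname{dist}(\tau h_j(u),\Z)\le j\eta\},\qquad j=1,2.
\]
For large $\tau$ we have $|E_j|\lesssim\eta$.

Given $0<|x|\le1$, choose $k\le N$ so that $\tau(h_1(x)+h_2(x)+4^{-k})$ is within $\eta$ of an integer. By \eqref{resonance}, if $|y|=1$ and $x+2^{-k}y\in E_1$, then $x+2^{-k}\Theta y\in E_2$. For each $k$, the polynomial $y\mapsto h_1(x+2^{-k}y)$ is nonconstant on the sphere, so its distribution is absolutely continuous. Thus $\sigma\{y:x+2^{-k}y\in E_1\}\to2\eta$ as $\tau\to\infty$. It follows that $\liminf_\tau\cM^\sigma(\one_{E_1},\one_{E_2})(x)\ge2\eta$. By Fatou's lemma, boundedness would again give $\eta\lesssim\eta^{1/p}$.

\section{A sublevel set approach to the smoothing estimate}

Identify $\R^2$ with $\CC$, and write $\langle u,v\rangle=\Re(u\bar v)$. Fix non-collinear points $a_0,a_1,a_2$, labelled so that the angles at $a_1$ and $a_2$ are not right angles. For $z=(x,\theta)\in\CC\times\mathbb T$, with $x$ in a fixed ball, write $y=e^{i\theta}$ and $x_j=x+a_jy$.

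\subsection{A sublevel set estimate}

Given measurable functions $\xi_0,\xi_1,\xi_2:\CC\to\CC$, put $\zeta(z)=\sum_j\bar a_j\xi_j(x_j)$ and consider the equations
\begin{equation}\label{FT}
\sum_j\xi_j(x_j)=0,\qquad\langle\zeta,iy\rangle=0.
\end{equation}
Let $K\ge2$. In this subsection, $A\lessapprox B$ and $A=O(B)$ mean $|A|\le K^CB$, and a set is \emph{large} if its relative measure is $\gtrapprox1$. We call $\xi=(\xi_j)$ an \emph{$\eta$-solution} on $E$ if, on $E$, we have $\zeta=O(1)$ and \eqref{FT} holds up to $O(\eta)$.

\begin{proposition}\label{sublevel}
There is $c>0$ such that every $\eta$-solution on a large set $E$ satisfies $\inf_E|\zeta|\lessapprox\eta^c$.
\end{proposition}

We may assume that $\eta$ is smaller than any fixed power of $1/K$. We will show that approximate solutions can be differentiated, and that finitely many derivatives of \eqref{FT} force $\zeta=0$.

\begin{lemma}\label{rigid}
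Let $\rho\in\CC$ with $\rho^2\notin\R$, let $Q$ be a square of side $r$, and let $B:Q\to\CC$. Suppose that for a large set of $(u,u',u'')\in Q^3$,
\[
|\langle B(u')-B(u),\rho(u'-u)\rangle|+|\langle B(u'')-B(u),\rho^{-1}(u''-u)\rangle|\lessapprox\varepsilon r.
\]
Then $|B(u_1)-B(u_2)|\lessapprox\varepsilon$ for a large set of pairs $(u_1,u_2)$ of first coordinates of such triples.
\end{lemma}

\begin{proof}
Rescale so that $r=1$. By H\"older's inequality there is a large set of $(u_1,u_2,u_3)$ whose entries share a large set of pairs $(u',u'')$. We may assume that these triangles have area $\gtrapprox1$. Let $m_i=O(1)$ be the barycentric coordinates of $u'$. Since $\sum m_i(u'-u_i)=0$,
\[
\sum_im_i\langle B(u')-B(u_i),\rho(u'-u_i)\rangle=\sum_{i<j}m_im_j\langle B(u_j)-B(u_i),\rho(u_j-u_i)\rangle.
\]
The right side is a quadratic polynomial in $u'$ and is $O(\varepsilon)$ on a large set. By the Remez inequality it is $O(\varepsilon)$ on $Q$. Evaluating at $(u_1+u_2)/2$ gives $\langle B(u_2)-B(u_1),\rho(u_2-u_1)\rangle=O(\varepsilon)$. The same holds with $\rho^{-1}$, and the two directions are transverse.
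\end{proof}

\begin{lemma}\label{affine}
Let $\xi$ be an $r^2$-solution on a large set $E$, with $r$ small, and tile $\CC$ by squares of side $r$. There are a large set $E'\subset E$ and real affine maps $L_{j,Q}$ with slopes $O(1)$ such that $\xi_j(x_j)=L_{j,Q}(x_j)+O(r^2)$ whenever $z\in E'$ and $x_j\in Q$.
\end{lemma}

\begin{proof}
Put $\lambda=\langle\zeta,y\rangle$ and $\rho=(a_1-a_0)/(a_1-a_2)$, so that $\rho^2\notin\R$. Eliminating $\xi_0$ from \eqref{FT} gives
\begin{equation}\label{edge}
\overline{(a_1-a_0)}\,\xi_1(x_1)+\overline{(a_2-a_0)}\,\xi_2(x_2)=\lambda y+O(r^2).
\end{equation}
Suppose that $z,z'\in E$ have the same $x_2$, and that $u=x_1$ and $u'=x_1'$ lie in one square $Q$. Then $u'-u=(a_1-a_2)(y'-y)$. Subtract the two instances of \eqref{edge} and pair the result with $y'-y$. Since $\langle\lambda'y'-\lambda y,y'-y\rangle=\frac12(\lambda+\lambda')|y'-y|^2$, we get the first of the relations
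\begin{equation}\label{pm}
\begin{aligned}
\langle\xi_1(u')-\xi_1(u),\rho(u'-u)\rangle&=\Lambda'|u'-u|^2+O(r^3),\\
\langle\xi_1(u'')-\xi_1(u),\rho^{-1}(u''-u)\rangle&=\Lambda''|u''-u|^2+O(r^3).
\end{aligned}
\end{equation}
Here $\Lambda'$ is a fixed multiple of $\lambda+\lambda'$. The second relation comes in the same way from two points of $E$ with the same $x_0$.

\emph{Step 1: many triples.} Let $U\subset Q$ be large, and suppose that the fiber $E\cap\{x_1=u\}$ is large for each $u\in U$. We claim that \eqref{pm} holds on a large set $\mathcal C\subset U^3$. On $E\cap\{x_1\in U\}$, each of $x_0$ and $x_2$ ranges over a set of area $\lesssim r$. Hence most points of this set have $x_0$- and $x_2$-fibers in it of length $\gtrapprox r$. For fixed $u$, the map $(\theta,\theta')\mapsto u'$ is at most two-to-one off the diagonal and has Jacobian comparable to $|\theta-\theta'|$. So a large set of $u$ has large sets of partners $u'$ and $u''$, as claimed.

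After discarding small fibers and sparsely occupied squares, the $x_1$-projection of $E$ is a union of such sets $U$. Replacing each $U$ by a large subset keeps $E$ large.

\emph{Step 2: a Lipschitz bound.} Apply Lemma~\ref{rigid} with $B=\xi_1$ and $\varepsilon=r$, and fix $u_1$. We find that $\xi_1$ is constant up to $O(r)$ on a large subset of $U$. Refine $E$ accordingly, and then do the same for $\xi_2$. By \eqref{edge}, the squares containing $x_1$ and $x_2$ now determine $\lambda$ up to $O(r)$.

Apply Step 1 to the refined set. The direction of $u'-u$ determines $y$ and $y'$ up to a sign and an error $\lesssim r$, and similarly for $u''-u$. So, given $Q$ and these two directions, the pair $(\Lambda',\Lambda'')$ rounded to multiples of $r$ takes $\lessapprox1$ values.

\emph{Step 3: linearity.} Discard the triples in which $s=|u'-u|$ is less than $K^{-C}r$. Describe each remaining triple by $u$, $s$ and its shape $(u'-u,u''-u)/s$. Apply the Cauchy--Schwarz inequality with the shape and the rounded pair $(\Lambda',\Lambda'')$ held fixed. We obtain a set of measure $\gtrapprox r^2$ of homotheties $h(u)=b+tu$, with $t^{\pm1}=O(1)$, each of which maps a large subset of $\mathcal C$ into $\mathcal C$ and preserves the rounded pair.

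By \eqref{pm}, the function $B=\xi_1\circ h-t\xi_1$ satisfies the hypothesis of Lemma~\ref{rigid} with $\varepsilon=r^2$. Writing $v=h(u_1)$, we obtain
\[
\xi_1(v+t(u_2-u_1))=\xi_1(v)+t\big(\xi_1(u_2)-\xi_1(u_1)\big)+O(r^2)
\]
on a large set of $(v,t,u_1,u_2)$, with all four points in $U$. Take two such relations with the same $v$. Fix their pairs $(u_1,u_2)$ so that the differences $e,e'$ span area $\gtrapprox r^2$, and let $k,k'$ be the corresponding increments of $\xi_1$. Then fix $v_0=v+te$. By pigeonholing, we can make these choices so that
\[
\xi_1(v_0-te+t'e')=\xi_1(v_0)-tk+t'k'+O(r^2)
\]
for a large set of $(t,t')$. Thus $\xi_1$ is affine up to $O(r^2)$ on a large subset of $U$. Its slope is $O(1)$ because $k,k'=O(r)$.

Repeat this for $\xi_2$. For $\xi_0$, first discard the small $x_0$-fibers. In each well occupied square, fix by pigeonholing a value of $\theta$ and the squares containing $x_1$ and $x_2$, and use the first equation in \eqref{FT}.
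\end{proof}

Now regard $\xi_j^w\in\CC$, for words $w$ in the letters $1,2$, as independent unknowns, with $\xi_j^\emptyset=\xi_j$. Define formal derivatives by the Leibniz rule and
\[
\partial_\nu\xi_j^w=\xi_j^{\nu w}\quad(\nu=1,2),\qquad\partial_\theta\xi_j^w=\Re(ia_jy)\,\xi_j^{1w}+\Im(ia_jy)\,\xi_j^{2w}.
\]
An \emph{expression of order $l$} is the result of applying $l$ of these derivatives to a left side in \eqref{FT}.

\begin{lemma}\label{formal}
There is $l$ such that, for all $\theta$ and all values of the unknowns, $|\zeta|$ is at most a constant times the largest modulus of an expression of order at most $l$.
\end{lemma}

\begin{proof}
By rotation covariance we may take $\theta=0$. If the lemma fails, then $\Re\zeta$ is not a finite linear combination of real and imaginary parts of expressions. So there are values $\xi_j^w$ for which every expression vanishes and $\zeta\ne0$.

Fix words $w,w'$. Write the real linear map with columns $\xi_j^{w'1w},\xi_j^{w'2w}$ as $v\mapsto p_jv+q_j\bar v$. The $x$- and $\theta$-derivatives of the first equation and the $x$-derivatives of the second give
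\[
\sum p_j=0,\qquad\sum a_jp_j=\sum\bar a_jq_j,\qquad\sum\bar a_jq_j=\sum a_j\bar p_j.
\]
Thus $\sum\Im p_j=\sum a_j\Im p_j=0$. As the $a_j$ are not collinear, each $p_j$ is real, so these maps are symmetric. In other words, the component index of $\xi_j^w$ can be exchanged with any letter of $w$. The $\xi_j^w$ are therefore the derivatives of $\nabla\Phi_j$ for a formal power series $\Phi_j$ at $a_j$. After adjusting a constant, the vanishing of all expressions says that
\begin{equation}\label{functional}
\sum_j\Phi_j(x+a_je^{i\theta})=0
\end{equation}
as a formal series in $(x,\theta)$.

Put $\Psi_j=\Phi_j(a_j+\cdot)$. With Wirtinger derivatives, \eqref{functional} reads
\[
\sum_j\exp\big((y-1)a_j\partial+(y^{-1}-1)\bar a_j\bar\partial\big)\Psi_j=0.
\]
The coefficients of the powers of $\theta$ form a system of constant coefficient equations, and each of its $3\times3$ minors annihilates every $\Psi_j$. At a common zero $(k,k')\in\CC^2$ of these minors, the three functions $\exp(a_jky+\bar a_jk'/y)$ are linearly dependent on $\CC\setminus\{0\}$. Letting $y$ tend to $\infty$ and to $0$ along generic rays shows that $k=k'=0$. By the Nullstellensatz, the $\Phi_j$ are polynomials.

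Let $n$ be their largest degree, and let $h_j$ be their homogeneous parts of degree $n$. For $0\le s\le2$, take in \eqref{functional} the coefficient of $e^{\pm is\theta}$ and its part of degree $n-s$ in $x$. This gives
\[
\sum a_j^s\partial^sh_j=\sum\bar a_j^s\bar\partial^sh_j=0.
\]
The matrices with rows $(1,a_j,a_j^2)$ and $(1,a_j,\bar a_j)$ are invertible. Hence $\partial^2h_j=\bar\partial^2h_j=\partial\bar\partial h_j=0$, and $n\le1$. So $\zeta$ is constant and $\langle\zeta,iy\rangle=0$ for all $y$. This contradicts $\zeta\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sublevel}]
Say that matrix valued functions $D\xi_j=O(1)$ are a \emph{derivative of $\xi$ at scale $r$} if the conclusion of Lemma~\ref{affine} holds and the slope of $L_{j,Q}$ is $D\xi_j(x_j)+O(r^{1/2})$ there.

A derivative at scale $r$ of an $r^2$-solution is also one at scale $r'=r^{1/\sqrt2}$, on a large subset. Indeed, apply Lemma~\ref{affine} at scale $r'$, and keep those intersections of an $r$-square with an $r'$-square in which the remaining points $x_j$ fill area $\gtrapprox r^2$. There the two slopes differ by $O(r'^2/r)=O(r'^{1/2})$.

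Put $\eta_l=\eta^{4^{-l}}$. We construct by induction functions $\xi^w$ for $|w|\le l$, and decreasing large sets $E_l$ on which all expressions of order at most $l$ are $O(\eta_l)$. For $|w|<l$, the pair $(\xi^{1w},\xi^{2w})$ will be a derivative of $\xi^w$ at scale $\eta_{l-1}^{1/2}$.

Given stage $l$, put $r=\eta_l^{1/2}$. Each $\xi^w$ is an $\eta_{|w|}$-solution. For $|w|<l$, four applications of the preceding observation carry the derivative to scale $r$. For $|w|=l$, define $\xi^{1w},\xi^{2w}$ by Lemma~\ref{affine} at scale $r$.

Partition the $z$-space according to the squares containing $x_0,x_1,x_2$, and keep the cells in which the remaining set has measure $\gtrapprox r^3$. On such a cell, substitute the affine maps into an expression of order at most $l$. The resulting function has second derivatives $O(1)$, because the undifferentiated $\xi_j$ enter only through $\zeta$ and $\sum\xi_j$. It is $O(r^2)$ on a set of measure $\gtrapprox r^3$ and diameter $\lesssim r$, so its gradient there is $O(r)$. Replacing the slopes by the $\xi^{\nu w}$, we find that all expressions of order at most $l+1$ are $O(r^{1/2})=O(\eta_{l+1})$. This completes the induction. Now apply Lemma~\ref{formal} at a point of $E_l$.
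\end{proof}

\subsection{Box norms in rotating frames}

Let $\rho^2\notin\R$. With $y=e^{i\theta}$, define
\[
\|f\|_\theta^4=\int_\CC\int_{\R^2}f(u)\,\overline{f(u+sy)}\,\overline{f(u+t\rho y)}\,f(u+sy+t\rho y)\,ds\,dt\,du.
\]

\begin{lemma}\label{box}
If $|f|\le1$ and $f$ is supported in a fixed ball, then $\int_0^\pi\|f\|_\theta^4\,d\theta\lesssim\|\widehat f\|_\infty^c$ for some $c>0$.
\end{lemma}

\begin{proof}
Put $G_x(v)=f(x+v/2)f(x-v/2)$. Substitute $b=sy$ and $t=\tau s$, and let $x$ be the center of the parallelogram. The integral becomes
\[
\iiint G_x((1+\tau\rho)b)\,\overline{G_x((1-\tau\rho)b)}\,db\,d\tau\,dx=\int(G_x,TG_x)_{L^2}\,dx,
\]
where
\[
TG(v)=\int_\R|\gamma(\tau)|\,G(\gamma(\tau)v)\,\frac{d\tau}{|1-\tau^2\rho^2|},\qquad\gamma(\tau)=\frac{1-\tau\rho}{1+\tau\rho}.
\]
After conjugation by $|v|$, the operator $T$ is a convolution on the group $\CC\setminus\{0\}$ with a smooth measure on a closed analytic curve. The derivative $(\log\gamma)'=-2\rho/(1-\tau^2\rho^2)$ has nonconstant argument, so this curve is of finite type in logarithmic coordinates. By van der Corput's lemma, $T$ gains $c_1>0$ derivatives on $L^2$.

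Cutting off the region $|v|\lesssim\eta$ gives $|(G_x,TG_x)|\lesssim\eta+\eta^{-C}\|G_x\|_{H^{-c_1}}$. By Plancherel's theorem, for $R\ge1$,
\[
\int\|G_x\|_{H^{-c_1}}^2dx\lesssim\iint\frac{|\widehat f(\xi)|^2|\widehat f(\xi')|^2}{(1+|\xi-\xi'|)^{2c_1}}\,d\xi\,d\xi'\lesssim R^2\|\widehat f\|_\infty^2+R^{-2c_1}.
\]
Optimizing in $R$ and $\eta$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{smoothing}}

Let $f_0,f_1,f_2$ be bounded by $1$ and supported in a fixed ball of $\CC$. Put
\[
m(t)=\iint\prod_jf_j(x+ta_je^{i\theta})\,dx\,d\theta,\qquad\Lambda(f_0,f_1,f_2)=\int m(1+\delta s)\chi(s)\,ds,
\]
where $\chi\in C_c^\infty(\R)$ has integral zero. The function $m$ is continuous. We first prove that
\begin{equation}\label{planar}
|\Lambda(f_0,f_1,f_2)|\lesssim\delta^c.
\end{equation}
Let $r=\delta^{2/3}$ and $\eta=\delta^{1/3}$, and let $\varphi$ denote smooth bumps of integral one. Since $|1+\delta s+irt|=1+\delta s+O(r^2)$, a change of variables in $s$ gives $\Lambda=\int\Lambda_z\,dz+O(\eta)$, where
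\[
\Lambda_z=\int\prod_jf_j\big(x_j+rw+a_jy(\delta s+irt)\big)\,\chi(s)\varphi(t)\varphi(w)\,ds\,dt\,dw.
\]
Take a smooth partition of unity $\{\varphi_Q\}$ adapted to the squares of side $r$. Let $f_Q$ be $f\varphi_Q$ rescaled to unit size, and put $\|f\|_*=r^2\sum_Q\|\widehat{f_Q}\|_\infty$.

For fixed $s$, use the coordinates $(w,t)=\sum_lt_l(-ia_ly,1)$. The $j$-th factor then depends only on $\sum_lt_l\,i(a_j-a_l)y$, which does not involve $t_j$. Expand the cutoff in a Fourier integral and apply the Cauchy--Schwarz inequality twice. This bounds $|\Lambda_z|$ by the box norms of the $(f_1)_Q$ with $Q$ near $x_1$, taken in the directions $i(a_1-a_0)y$ and $i(a_1-a_2)y$. The same applies to $f_2$. Lemma~\ref{box} and H\"older's inequality give
\begin{equation}\label{control}
|\Lambda|\lesssim\|f_j\|_*^c+\eta,\qquad j=1,2.
\end{equation}

Suppose that $|\Lambda|\ge\delta^{\varepsilon}$, with $\varepsilon$ and $\delta$ small. Define the bounded function $D$ by $\Lambda(f_0,f,f_2)=\int fD$. Then $|\Lambda|^2\lesssim\Lambda(f_0,\overline D,f_2)$, so $\|D\|_*\gtrsim\delta^{C\varepsilon}$ by \eqref{control}. We may therefore replace $f_1$ by a function of the form
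\[
\sum_Qc_Q\varphi_Q(u)\,e^{i\langle\xi_Q,u\rangle/\delta},\qquad|c_Q|\le1,
\]
and keep $|\Lambda|\gtrsim\delta^{C\varepsilon}$. Do the same for $f_2$. Now $\Lambda_z$ tests $f_0$ against modulated bumps, so \eqref{control} holds for $j=0$ too, and we replace $f_0$ as well. By pigeonholing, assume that each sum runs over $Cr$-separated squares. Let $\xi_j(u)$ be the value $\xi_Q$ for the square of the $j$-th sum nearest to $u$.

Up to a constant, the phase in $\Lambda_z$ is
\[
\eta^{-1}\Big\langle\sum_j\xi_j(x_j),w\Big\rangle+\eta^{-1}t\langle\zeta,iy\rangle+s\langle\zeta,y\rangle.
\]
The amplitude multiplying $\chi(s)$ is uniformly smooth and has $s$-derivative $O(\eta)$. Integration by parts and the cancellation of $\chi$ give
\[
|\Lambda_z|\lesssim\min\Big\{1,\ \frac{\eta}{|\sum_j\xi_j(x_j)|+|\langle\zeta,iy\rangle|},\ \frac1{|\langle\zeta,y\rangle|},\ |\zeta|+\eta\Big\}.
\]
With $K=\delta^{-\varepsilon}$, it follows that $\xi$ is an $\eta$-solution on a large set on which $|\zeta|\gtrapprox1$. For small $\varepsilon$ this contradicts Proposition~\ref{sublevel}. So \eqref{planar} holds.

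Cutting the functions into pieces at scale $t$ and rescaling, we get
\[
\Big|\int m(t+t\delta s)\chi(s)\,ds\Big|\lesssim\delta^c,\qquad0<t\le2.
\]
Take $\chi=\varphi-2\varphi(2\cdot)$ and sum over dyadic $\delta$. This shows that $m(t)$ is within $O(\delta^c)$ of a function with derivative $O(1/(t\delta))$. Hence, with a smaller $c$,
\begin{equation}\label{logholder}
|m(t)-m(t')|\lesssim|\log(t/t')|^c,\qquad0<t,t'\le2.
\end{equation}
By duality this is the theorem for $d=2$.

For $d\ge3$ there is an invariant orthogonal splitting $\R^d=\CC\oplus\R^{d-2}$ such that $\Theta$ acts on $\CC$ as multiplication by a non-real number. Let $|f_0|\le\one_{B(0,1)}$ and $|f|,|g|\le1$. The projection of $\sigma_t$ to $\R^{d-2}$ is uniform on a ball, so
\[
\int f_0\,\cA_0^{\sigma_t}(f,g)=c_d\,t^{2-d}\int_{|y''|<t}\int_{|x''|<1}m_{x'',y''}\big(\sqrt{t^2-|y''|^2}\big)\,dx''\,dy''.
\]
Here each $m_{x'',y''}$ is a planar mean as above, so it is bounded and satisfies \eqref{logholder}. The right side is therefore H\"older continuous on $[1/2,2]$, uniformly in the three functions. This proves the theorem.

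\section{Proof of Theorem~\ref{transfer}}

Taking $f$ to be a character and $g=1$ in \eqref{S} gives $|\widehat\mu(\xi)|\lesssim|\xi|^{-c}$. By \cite{DR} and H\"older's inequality, $\cM^\mu$ is bounded for $p>1$. So we assume $q<1$.

We use three lemmas, which are proved in Section~\ref{lemmas}. The first two reduce the number of relevant scales to a power of $1/\lambda$, where $\lambda$ is the height of the level set. The third loses only a power of the logarithm of that number.

For a dyadic cube $Q$, let $Q^\circ$ be the dyadic cube of side $\ell(Q)/4$ whose lowest corner is the center of $Q$. Fix a smooth $\varphi\ge0$ of integral one with $\varphi(0)>0$. For $\ell(Q)=2^k$ put $B_Q(f,g)=\one_{Q^\circ}\cA_k^\varphi(f,g)$. We take the support of $\varphi$ so small that this involves only the values of $f$ and $g$ on $Q$.

\begin{lemma}\label{select}
Let $0\le f,g\le1$, let $m=\|f\|_2^2+\|g\|_2^2$, and let $0<t<1$. Every finite family $\mathcal F$ of dyadic cubes has a subfamily $\cS$ with $\sum_{\cS}|Q|\lesssim t^{-100}m$ such that
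\[
\max_{\mathcal F}B_Q(f,g)\le\max_{\cS}B_Q(f,g)+Ct
\]
outside a set of measure $O(tm)$. An empty maximum is zero.
\end{lemma}

\begin{lemma}\label{square}
There is $\varrho>2$ such that for $|f|,|g|\le1$ and $n\ge1$,
\[
\sum_k\sum_{\ell(Q)=2^k}|Q|\Big(\avg_Q|\cA_k^{\mu*\psi_n}(f,g)|^\varrho\Big)^{2/\varrho}\lesssim n\big(\|f\|_2^2+\|g\|_2^2\big),
\]
where $Q$ runs over dyadic cubes.
\end{lemma}

\begin{lemma}\label{positive}
Let $\cS$ be a finite family of dyadic cubes with overlap at most $N$, and let the sets $H_Q\subset Q$ be pairwise disjoint. Fix an integer $n\ge0$, a vector $|v|\le1$ and $0<\beta\le1$, and put $r_Q=2^{-n}\ell(Q)$. Suppose that for $x\in H_Q$, the set $F$ has density at most $\beta$ in every ball with center $x+\ell(Q)\Theta v$ and radius at least $r_Q$. Then for every set $E$ and every integer $L\ge1$ with $2^L\ge2^{nd}N/\beta$,
\[
\sum_{Q\in\cS}\int_{H_Q}\avg_{y\in B(\ell(Q)v,r_Q)}\one_E(x+y)\one_F(x+\Theta y)\,dx\lesssim L^7\beta|E|+2^{-L}\sum_{Q\in\cS}|Q|.
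\]
\end{lemma}

Let $E,F$ have finite measure, let $0<\lambda<1$, and let $H=\{\cM^\mu(\one_E,\one_F)>\lambda\}$. We may assume $0<|H|<\infty$. Put $\alpha=|E|/|H|$ and $\beta=|F|/|H|$. We show that for every $\varepsilon>0$,
\begin{equation}\label{goal}
\lambda^{1+\varepsilon}\lesssim_\varepsilon\alpha^{1/q_1}\beta^{1/q_2}.
\end{equation}
This is restricted weak type with exponents $(1+\varepsilon)(q_1,q_2,q)$, so the theorem follows by interpolation.

The linear theorem gives $\lambda^{1+\varepsilon}\lesssim\min(\alpha,\beta)$. This proves \eqref{goal} unless $\lambda$ is small and $\lambda^2\le\alpha,\beta\le1$, which we now assume. Choose $H'\subset H$ with $|H'|\ge|H|/2$ on which $M_{HL}\one_E\lesssim\alpha$ and $M_{HL}\one_F\lesssim\beta$.

If a family satisfies $\sum_\cS|Q|\le\lambda^{-C}|H|$, then the set of points lying in more than $\lambda^{-C-1}$ of its cubes has measure at most $\lambda|H|$. Discarding the cubes contained in that set leaves overlap at most $\lambda^{-C-1}$. We do this before each use of Lemma~\ref{positive}, so that we can take $L\sim\log(1/\lambda)$ and make its last term at most $\lambda^2|H|$.

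Let $M=\sup_k\cA_k^\varphi(\one_E,\one_F)$. Since $\mu*\phi_0$ is a Schwartz function, $|\cA_k^{\mu*\phi_0}(\one_E,\one_F)|\le C_0M$.

\emph{Case 1: $C_0M>\lambda/2$ on half of $H'$.} Restrict to finitely many scales and to a bounded set, and translate $E$ and $F$ by a common random vector. We obtain a finite family $\mathcal F$ with $\max_{\mathcal F}B_Q\gtrsim\lambda$ on a fixed proportion of $H'$. By Lemma~\ref{select} with $t=\lambda^2$, the same holds for a family of total measure at most $\lambda^{-C}|H|$. Assign each such point to one cube with $B_Q\gtrsim\lambda$ there. Lemma~\ref{positive} with $n=0$ and $v=0$ gives
\begin{equation}\label{product}
\lambda|H|\lesssim(\log1/\lambda)^7\alpha\beta|H|+\lambda^2|H|.
\end{equation}
This implies \eqref{goal}.

\emph{Case 2: $C_0M\le\lambda/2$ on half of $H'$.} For each such $x$, choose $k$ with $\cA_k^\mu(\one_E,\one_F)(x)>\lambda$. Then $|T_k(x)|>\lambda/2$, where
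\[
T_k=\sum_{n\ge1}\cA_k^{\mu*\psi_n}(\one_E,\one_F).
\]
For $\ell(Q)=2^k$, let $a_{n,Q}$ be the $L^\varrho$ average over $Q$ of the $n$-th term, and put $a_Q=\sum_na_{n,Q}$. The terms are uniformly bounded, so \eqref{S} gives $a_{n,Q}\lesssim2^{-cn/\varrho}$. Fix $2<\varrho_1<\varrho$. Lemma~\ref{square} and Minkowski's inequality give $\sum_Q|Q|a_Q^{\varrho_1}\lesssim|H|$.

The family $\cS=\{Q:a_Q>\lambda^{C_1}\}$ thus has total measure at most $\lambda^{-C}|H|$. For large $C_1$, Chebyshev's inequality gives
\[
\sum_{Q\notin\cS}|\{x\in Q:|T_k(x)|>\lambda/2\}|\lesssim\lambda^{C_1(\varrho-\varrho_1)-\varrho}|H|\le\lambda|H|.
\]
After passing to a finite subfamily, we have disjoint sets $H_Q\subset Q\cap H'$, $Q\in\cS$, of total measure $\gtrsim|H|$, with $\cA_k^\mu(\one_E,\one_F)>\lambda$ on $H_Q$.

Fix $n\sim\log(1/\lambda)$ so large that $2^{-n}\le\lambda^2$ and $2^{-cn}\sum_\cS|Q|\le\lambda^2|H|$. Let $r(u)$ be the supremum of the radii of the balls centered at $u$ in which $F$ has density greater than $C_2\beta$, with $\sup\emptyset=0$. Put
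\[
F_k=\{u\in F:2^{k-n}\le r(u)\le2^k\},\qquad F_k^\flat=\{u\in F:r(u)<2^{k-n}\}.
\]
Define $E_k$ and $E_k^\flat$ in the same way, using $\alpha$. Then $\sum_k|E_k|\lesssim n|E|$ and $\sum_k|F_k|\lesssim n|F|$. If $C_2$ is large, all points within $O(2^k)$ of $H'$ have $r(u)\le2^k$. So on $H'$,
\[
\cA_k^\mu(\one_E,\one_F)=\cA_k^\mu(\one_{E_k},\one_{F_k})+\cA_k^\mu(\one_{E_k^\flat},\one_{F_k})+\cA_k^\mu(\one_E,\one_{F_k^\flat}).
\]

By the single scale hypothesis and H\"older's inequality, the set where the first term exceeds $\lambda/2$ for some $k$ has measure
\[
\lesssim\lambda^{-q}\sum_k|E_k|^{q/q_1}|F_k|^{q/q_2}\lesssim n\lambda^{-q}|E|^{q/q_1}|F|^{q/q_2}.
\]
If this set contains half of $\bigcup H_Q$, then \eqref{goal} follows. Otherwise the integrals of the other two terms over the sets $H_Q$ add up to $\gtrsim\lambda|H|$. By \eqref{S}, replacing $\mu$ by $\mu*\phi_n$ in these terms costs $O(\lambda^2|H|)$.

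The set $E_k^\flat$ has density $O(\alpha)$ in every ball of radius at least $2^{k-n}$. Since $I-\Theta$ is invertible, the second term contributes $O(\alpha\sum_k|F_k|)=O(n\alpha\beta|H|)$.

For the third term, dominate $|\phi_n|$ by a constant times the sum over $j\ge0$ of $2^{-j}$ times the normalized indicator of $B(0,2^{j-n})$. The terms with $j>n$ contribute $O(\lambda^2|H|)$. For $j\le n$ and $v\in\operatorname{supp}\mu$, keep only those $x\in H_Q$ for which $x+\Theta B(2^kv,2^{k+j-n})$ meets $F_k^\flat$. They satisfy the hypothesis of Lemma~\ref{positive}, with $n-j$ and $\min(1,C\beta)$ in place of $n$ and $\beta$. Apply that lemma, integrate in $d\mu(v)$, and sum in $j$. We arrive at \eqref{product} again, which completes the proof.

\section{Proofs of Lemmas~\ref{select}, \ref{square} and \ref{positive}}\label{lemmas}

\subsection{Proof of Lemma~\ref{select}}

Suppose that $\sum_{\mathcal F}|Q|\le Nm$ with $N$ large, and put $s=N^{-1/100}$. We find a subfamily of total measure at most $N^{3/4}m$ which changes the maximum by $O(s)$ outside a set of measure $O(sm)$. Iterating until $N\lesssim t^{-100}$ proves the lemma, since the values of $s$ add up to $O(t)$.

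Put $\tau=N^{-2/3}$. Go through all dyadic cubes, from the largest scale of $\mathcal F$ to the smallest. Each cube inherits a trigonometric polynomial $f_Q$ from its parent, starting with zero. As long as some $a=\avg_Q(f-f_Q)e^{-i\xi\cdot u}$ has $|a|>\tau$, add the term $ae^{i\xi\cdot u}$ to $f_Q$. This lowers $\int_Q|f-f_Q|^2$ by $|a|^2|Q|$. Build $g_Q$ in the same way from terms $ae^{-i\Theta^{-T}\xi\cdot u}$. In both cases we call $\xi$ the frequency of the term. If the term $\nu$ has coefficient $a_\nu$ and is born at $Q_\nu$, then $\sum_\nu|a_\nu|^2|Q_\nu|\le m$.

Let $\mathcal L_Q$ be the list of the terms of $f_Q$ and $g_Q$. Call $Q$ good if $\sum_{\mathcal L_Q}|a_\nu|^2\le1/s$. The other cubes cover measure at most $sm$, and we ignore them. For good $Q$ we have $\#\mathcal L_Q\le s^{-1}\tau^{-2}$ and $\sum_{\mathcal L_Q}|a_\nu|\le s^{-1}\tau^{-1}$. Hence $|\avg_Q(f-f_Q)\overline{f_Q}|\le1/s$, which gives $\avg_Q|f_Q|^2\lesssim1/s$. The same holds for $g_Q$.

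Expanding $\varphi$ in a Fourier integral writes $B_Q$ as an average of convolutions, after an invertible linear change of variables. By Plancherel's theorem,
\[
\|B_Q(f,g)-B_Q(f_Q,g_Q)\|_2^2\lesssim\tau^2s^{-1}|Q|.
\]
So this difference is at most $s$ for all good $Q\in\mathcal F$, outside a set of measure $O(\tau^2s^{-3}Nm)=O(sm)$.

Put $h=N^2$. Let $n_\nu(Q,R)$ count the terms of $\mathcal L_Q$ whose frequency is within $R/\ell(Q)$ of that of $\nu$. Call $\nu\in\mathcal L_Q$ active at $Q$ if $n_\nu(Q,4h)\ge2n_\nu(Q,1/(4h))$. If two frequencies in $\mathcal L_Q$ are at a distance between $1/(h\ell(Q))$ and $h/\ell(Q)$, then one of the two terms is active. Along a chain of good cubes a term is active $O(\log^2N)$ times, because its count doubles between occurrences that are $C\log N$ generations apart. Let $w(Q)$ be the sum of $|a_\nu|$ over the terms born or active at $Q$. Then
\[
\sum_{Q\text{ good}}w(Q)|Q|\lesssim\tau^{-1}m\log^2N.
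\]

Sort the good cubes into classes according to the integer part $i$ of $s^{-2}\sum_{Q'\supseteq Q}w(Q')$. Let $Q\subsetneq Q'$ be in one class. Remove from both lists the terms born or active at the cubes $Q''$ with $Q\subseteq Q''\subsetneq Q'$. This changes each polynomial by at most $s^2$ uniformly, and leaves the same list for $Q$ and $Q'$. Any two remaining frequencies are at distance at most $2/(h\ell(Q'))$ or at least $h/\ell(Q)$. So each pair of characters contributes the same amount to $B_Q$ and $B_{Q'}$, up to $O(1/h)$. On $Q^\circ\cap Q'^\circ$ we get
\[
|B_Q(f_Q,g_Q)-B_{Q'}(f_{Q'},g_{Q'})|\lesssim s^{3/2}+s^{-2}\tau^{-2}h^{-1}\lesssim s.
\]
In the class $i=0$ we have $|B_Q(f_Q,g_Q)|\le s^4$, and we keep no cubes. In each class $i\ge1$, keep the cubes of $\mathcal F$ for which $Q^\circ$ is maximal. Their total measure is
\[
\lesssim\sum_{i\ge1}\Big|\Big\{\sum_{Q\text{ good}}w(Q)\one_Q\ge is^2\Big\}\Big|\lesssim s^{-2}\tau^{-1}m\log^2N.
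\]
This is at most $N^{3/4}m$ for large $N$.

\subsection{Proof of Lemma~\ref{square}}

By approximation, let $f$ and $g$ be nonzero Schwartz functions. Put $\Gamma(\xi)=e^{-|\xi|^2/2}$ and $D=-i\nabla$. For $t>0$ and $\omega\in\R^d$, let
\[
f_\omega=\Gamma(t(D-\omega))f,\qquad g_\omega=\Gamma(t(\Theta^TD+\omega))g.
\]
The moduli of these functions are at most $1$ and are $O(1/t)$-Lipschitz in $x$. At each point $x$, their norms in $L^2(t^dd\omega)$ are $O(1)$.

\subsubsection{A monotone energy}

Put $\varepsilon=1/((d+2)n)$, $\gamma=(1+2\varepsilon)/(4+4\varepsilon)$, $s=t^2$ and $\Delta_\Theta=\operatorname{div}(\Theta\Theta^T\nabla)$. For functions $u_1,u_2$ of $x$, define
\[
[u_1,u_2]=e^{-2^nt\sqrt{-\Delta}}\big(e^{\gamma s\Delta_\Theta}u_1+e^{\gamma s\Delta}u_2\big).
\]
Both kernels here are comparable to the Poisson kernel at scale $2^nt$. Let
\[
w=[|f_\omega|^2,|g_\omega|^2],\qquad G=[|\nabla_\omega f_\omega|^2,|\nabla_\omega g_\omega|^2].
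\]
For $u=|f_\omega|^2$, direct differentiation gives
\[
\partial_su=-s^{-2}|\nabla_\omega f_\omega|^2+\tfrac12\Delta u,\qquad\Delta_\omega u=4|\nabla_\omega f_\omega|^2-s^2\Delta u-2d\,s\,u.
\]
The same identities hold for $g_\omega$, with $\Delta_\Theta$ in place of $\Delta$. By the choice of $\gamma$,
\[
\frac d2w+(1+\varepsilon)s\partial_sw=-\frac{\varepsilon G}s-\frac{\Delta_\omega w}{4s}+(1+\varepsilon)\big(\gamma s(\Delta+\Delta_\Theta)-2^{n-1}t\sqrt{-\Delta}\big)w.
\]
Multiply by $t^dw^\varepsilon$ and integrate in $(x,\omega)$. The last term contributes a nonpositive amount, since its operator generates contractions on $L^{1+\varepsilon}$. For $\mathcal E=t^d\iint w^{1+\varepsilon}$, an integration by parts in $\omega$ gives
\[
-s\partial_s\mathcal E\ge\varepsilon\int V(x,t)\,dx,\qquad V=t^{d-2}\int w^\varepsilon\Big(G-\frac{|\nabla_\omega w|^2}{4w}\Big)d\omega\ge0.
\]
As $w\le2$, Plancherel's theorem gives $\mathcal E\lesssim\|f\|_2^2+\|g\|_2^2$. Hence
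\begin{equation}\label{dissipation}
\int_0^\infty\!\!\int V(x,t)\,dx\,\frac{dt}t\lesssim n\big(\|f\|_2^2+\|g\|_2^2\big).
\end{equation}

\subsubsection{A bound on each cube}

By \eqref{dissipation}, it suffices to prove
\begin{equation}\label{local}
\Big(\avg_Q|\cA_k^{\mu*\psi_n}(f,g)|^\varrho\Big)^{2/\varrho}\lesssim V(x_0,t)
\end{equation}
whenever $\ell(Q)=2^k$, $x_0\in Q$ and $2^k\le2^nt\le2^{k+1}$. Put $w_0(\omega)=w(x_0,\omega)$ and $b=\nabla_\omega w_0/(2w_0)$. Define
\[
e_1(u)^2=t^{d-2}\int w_0^\varepsilon\,|\nabla_\omega f_\omega(u)-bf_\omega(u)|^2\,d\omega,
\]
and define $e_2$ in the same way from $g$. Expanding the squares shows that $[e_1^2,e_2^2](x_0)=V(x_0,t)$.

Consider the Wronskian
\[
h_{\omega,v}(x)=t^{-1}\big(\nabla_\omega f_\omega(x+v)\,g_\omega(x+\Theta v)-f_\omega(x+v)\,\nabla_\omega g_\omega(x+\Theta v)\big).
\]
It is unchanged when $\nabla_\omega$ is replaced by $\nabla_\omega-b$. The Lipschitz bound gives
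\[
|g_\omega(u)|^{d+2}\lesssim2^{nd}(1+2^{-k}|u-x_0|)^{d+1}w_0.
\]
Therefore $|g_\omega(u)|\le|g_\omega(u)|^{1/n}\lesssim(1+2^{-k}|u-x_0|)w_0^\varepsilon$, and likewise for $f_\omega$. Use the inequality $\|AB\|_{4/3}\le\|A|B|^{1/2}\|_2\|B\|_2^{1/2}$ for the measure $t^dd\omega$. It gives
\begin{equation}\label{wronskian}
\|h_{\cdot,v}(x)\|_{L^{4/3}(t^dd\omega)}\lesssim\Big(1+\frac{|x-x_0|+|v|}{2^k}\Big)\big(e_1(x+v)+e_2(x+\Theta v)\big).
\end{equation}

With $J=(I-\Theta^{-T})^{-1}$, put
\[
W_v=t^d\int\Gamma(t(JD-\omega))h_{\omega,v}\,d\omega.
\]
Let $\xi,\eta$ be the frequencies of $f,g$, and put $\zeta=\xi+\Theta^T\eta$. Since $J(\xi+\eta)=\xi+J\Theta^{-T}\zeta$, the bilinear multiplier of $W_v$ is $t\zeta\,e^{iv\cdot\zeta}P(t\zeta)$, where
\[
P(\zeta)=\int\Gamma(\omega)\Gamma(\zeta-\omega)\Gamma(\omega+J\Theta^{-T}\zeta)\,d\omega
\]
is smooth and positive. The multiplier of $\cA_k^{\mu*\psi_n}$ is $\widehat\mu(-2^k\zeta)\widehat{\psi_n}(2^k\zeta)$, which is supported where $|t\zeta|\sim1$. Consequently
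\[
\cA_k^{\mu*\psi_n}(f,g)=\iint S(v)\cdot W_{2^ky+tv}\,dv\,d\mu(y)
\]
for a vector valued function $S$ with uniformly bounded Schwartz seminorms.

The kernel of $\Gamma(t(JD-\omega))$ is $e^{iJ^{-1}\omega\cdot x}$ times a normalized Gaussian at scale $t$. Apply Minkowski's inequality, the Hausdorff--Young inequality in $\omega$, and \eqref{wronskian}. For $x\in Q$ this gives
\[
\Big(\avg_{B(x,t)}|\cA_k^{\mu*\psi_n}(f,g)|^4\Big)^{1/4}\lesssim\int\big(\tilde e_1(x+2^ky)+\tilde e_2(x+2^k\Theta y)\big)\,d\mu(y),
\]
where $\tilde e_j$ is the convolution of $e_j$ with $t^{-d}(1+|\cdot|/t)^{-d-1}$. The mean square of $\tilde e_j$ on $B(x_0,C2^k)$ is $O(V(x_0,t))$. By the decay of $\widehat\mu$ and the Sobolev embedding, convolution with $\mu$ maps $L^2$ to $L^\varrho$ for some $2<\varrho\le4$. Taking the $L^\varrho$ average over $x\in Q$ proves \eqref{local}.

\subsection{Proof of Lemma~\ref{positive}}

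We may assume $|E|<\infty$. We need the following covering estimate. If the radii $r_i$ are dyadic and the vectors $v_r$ satisfy $|v_r|\lesssim2^nr$, then
\begin{equation}\label{cover}
\Big|\bigcup_iB(c_i+v_{r_i},Cr_i)\Big|\lesssim(n+1)\Big|\bigcup_iB(c_i,r_i)\Big|.
\end{equation}
To see this, take a Vitali subfamily of the balls on the right. Among the balls covered by $5B$, for a selected ball $B$, those smaller than $B$ by a factor $2^n$ stay in a fixed dilate of $B$ after the shift. Each of the other $O(n+1)$ radii gives one translate of such a dilate. Note that $n\le L$.

\subsubsection{Reduction to rectangles}

Put $T=\Theta^{-1}-I$ and $\tilde F=\Theta^{-1}F$. Fix a dyadic cube $A$ of side at least $\max r_Q$. For $a\in A$, substitute $b=a+Tx$ and $z=x+y-a$. Then
\[
\one_E(x+y)\one_F(x+\Theta y)=\one_E(a+z)\one_{\tilde F}(b+z).
\]
Let $\mathbf E=\{(a,z):a\in A,\ a+z\in E\}$, so that $|\mathbf E|=|A||E|$. For dyadic cubes $P\subset A$ and $K$ of the same side $r$, put
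\[
X_{b,P}=\Big\{a\in P:T^{-1}(b-a)\in\bigcup_{r_Q=r}H_Q\Big\},\qquad Z_{b,K}=K\cap(\tilde F-b).
\]
For fixed $b$, the sets $X_{b,P}$ are pairwise disjoint, across all scales. Let $\mathcal T_b$ be the set of pairs $(P,K)$ such that $K$ meets $B(T^{-1}(b-a)-a+2^nrv,r)$ for some $a\in X_{b,P}$. For such a pair,
\begin{equation}\label{plane}
Tz=b-\Theta^{-1}a+2^nrTv+O(r),\qquad a\in P,\ z\in K.
\end{equation}
In particular each $P$ has $O(1)$ partners $K$. Let $\Sigma$ be the sum to be estimated. Integrating over $a\in A$ gives
\begin{equation}\label{lift}
|A|\,\Sigma\lesssim\int\sum_{\mathcal T_b}\frac{|\mathbf E\cap(X_{b,P}\times Z_{b,K})|}{|K|}\,db.
\end{equation}

We call a product of two dyadic cubes of equal side a block. We have
\begin{equation}\label{crude}
\int\sum_{\mathcal T_b}|P|\,db\lesssim|A|\sum_\cS|Q|,\qquad\int\sum_{\substack{(P,K)\in\mathcal T_b\\P\times K\subset P'\times K'}}|P|\,db\lesssim2^{nd}N|P'\times K'|
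\end{equation}
for every block $P'\times K'$. For the first bound, given $P$ and $Q$, the relevant $b$ fill measure $O(|Q|)$. For the second, $b$ lies in a ball of radius $O(2^n\ell(P'))$ by \eqref{plane}, and for each $b$ the sum is $O(N|P'|)$ by the overlap assumption.

\subsubsection{Selection of dense rectangles}

A rectangle is a product of two measurable sets. Put $\theta_j=2^{-2jL}$, and give every point of $\mathbf E$ level $0$. Go through the scales $r_Q$ in decreasing order, and at each scale repeat the following as long as possible. Find $1\le j\le L$ and a rectangle $R'$ which fills at least a proportion $\theta_j$ of a block of this scale, and in which the points of level less than $j$ have density at least $2^{j-L}$. Raise these points to level $j$, and put $R'$ in a list $\mathcal R_j$.

Each point is raised to level $j$ at most once. So the process ends, and
\begin{equation}\label{mass}
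\sum_{R'\in\mathcal R_j}2^{j-L}|R'|\le|\mathbf E|.
\end{equation}
When a scale is finished, every rectangle $R$ in a block $P\times K$ of that scale satisfies
\[
|R\cap\{\text{level}\le j\}|\le2^{j+1-L}|R|+\theta_{j+1}|P\times K|,\qquad0\le j\le L.
\]
A point of level $j\ge1$ lies in some $R'\in\mathcal R_j$ whose block contains $P\times K$, and $R\cap R'$ is again a rectangle. Summing over such $R'$,
\begin{equation}\label{dominate}
|\mathbf E\cap R|\lesssim2^{-L}|P\times K|+\sum_{j=1}^L\sum_{R'}\big(2^{j-L}|R\cap R'|+\theta_{j+1}|P\times K|\big).
\end{equation}

Insert \eqref{dominate} in \eqref{lift}. By \eqref{crude}, the first term contributes $O(2^{-L}|A|\sum|Q|)$. For each $R'$, the last term contributes at most a constant times
\[
2^{nd}N\,\frac{\theta_{j+1}}{\theta_j}\,|R'|\le\beta\,2^{j-L}|R'|.
\]

\subsubsection{The contribution of one rectangle}

Fix $R'=X'\times Z'\in\mathcal R_j$. Sort the pairs in $\mathcal T_b$ according to the dyadic sizes
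\[
\frac{|X'\cap P|}{|P|}\sim s,\qquad\frac{|Z'\cap Z_{b,K}|}{|K|}\sim s'.
\]
If $s$ or $s'$ is below $\theta_{j+1}$, the middle term of \eqref{dominate} is absorbed by the last. This leaves $O(L^4)$ classes. Fix one class and one $b$. We use in turn the disjointness of the $X_{b,P}$, the maximal cubes $P$, the estimate \eqref{cover} together with \eqref{plane}, and the maximal cubes $K$:
\begin{align*}
\sum|X_{b,P}\cap X'|\,\frac{|Z_{b,K}\cap Z'|}{|K|}&\lesssim s'\Big|X'\cap\bigcup P\Big|\lesssim ss'\Big|\bigcup P\Big|\\
&\lesssim Lss'\Big|\bigcup K\Big|\lesssim Ls\,\Big|Z'\cap(\tilde F-b)\cap\bigcup K\Big|.
\end{align*}
Now integrate in $b$, with $z\in Z'$ fixed. By \eqref{plane}, the values of $b$ for which a given $P$ is paired with a cube containing $z$ lie in a ball $B_P$ of radius $C\ell(P)$. If there is such a $b$, the hypothesis on $F$ shows that $\tilde F-z$ has density $O(\beta)$ in $5B_P$. By the Vitali lemma and \eqref{cover},
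\[
\Big|(\tilde F-z)\cap\bigcup B_P\Big|\lesssim\beta\Big|\bigcup B_P\Big|\lesssim\beta L\Big|\bigcup P\Big|\lesssim\frac{\beta L|X'|}s.
\]
So each class contributes $O(L^2\beta|R'|)$, and $R'$ contributes $O(L^6\beta\,2^{j-L}|R'|)$ to \eqref{lift}. Summing by \eqref{mass} and dividing by $|A|$ proves the lemma.

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{mlinear}}

Let $\Theta=\Theta_2\Theta_1^{-1}$ be admissible. The function $\sigma*\psi_n$ is radial, has integral zero, and has bounded $L^1$ norm. Its mass outside the shell $||y|-1|\le2^{-n/2}$ is $O(2^{-n})$. So Theorem~\ref{smoothing} gives \eqref{S} for $\mu=\sigma$. By Proposition~\ref{single}, Theorem~\ref{transfer} applies with $q_1,q_2$ arbitrarily close to $1$. This proves part (1) of Theorem~\ref{main} for $p_1,p_2<\infty$. The cases with $p_j=\infty$ follow from the linear theorem. Part (2) follows from the linear theorem, H\"older's inequality and Proposition~\ref{negative}.

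For the corollary, let $f_j\ge0$ and $z_j=1/p_j$. We may remove the functions with $p_j=\infty$. For some $s<1$, the point $z$ lies in the polytope $\{z\in[0,s]^m:\sum z_j\le2s\}$. Its vertices are the points $s\one_e$, where $e$ is a set of at most two indices. Write $z=\sum_et_e\,s\one_e$ as a convex combination. H\"older's inequality on the sphere gives
\[
\cM(\mathrm F)\le\prod_{e\ne\emptyset}\cM\big((f_j^{sp_j})_{j\in e}\big)^{t_e},
\]
where each factor is formed with the matrices $(\Theta_j)_{j\in e}$. Each $f_j^{sp_j}$ lies in $L^{1/s}$. Theorem~\ref{main}, the linear theorem and H\"older's inequality in $x$ now give \eqref{holder}.

\end{document}
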